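\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cr}{\rC^*_\lambda(\Gamma)}
\newcommand{\Cu}{\rC^*_u(\Gamma)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\begin{document}

\title[Invariant translation approximation almost everywhere]{Invariant translation approximation almost everywhere for lattices in $\SL_3$}
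\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05, 46L55, 22D25, 22E40}
\keywords{ITAP, uniform Roe algebras, higher-rank lattices, intermediate $\rC^*$-subalgebras, mixed discriminants, maximal inequalities}

\begin{abstract}
We prove an almost everywhere form of Roe's invariant translation approximation property (ITAP) for $\SL_3(\Z)$ and for every discrete subgroup of $\SL_3(\C)$. Every self-adjoint invariant element of the uniform Roe algebra lies between two elements of the reduced group $\rC^*$-algebra whose traces are arbitrarily close. For lattices in $\SL_3(\R)$ and $\SL_3(\C)$, this settles the scalar-expectation case of the noncommutative Dani problem in all representations in which the lattice acts regularly. The result follows from a distance estimate with an absolute constant. We show that the analogous estimate in operator norm is false for $\SL_3(\Z)$. We do not decide ITAP itself.
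\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group, and suppose that a convolution operator on $\ell^2(\Gamma)$ is a norm limit of operators of finite propagation. Roe asked whether the approximants can be chosen to be convolution operators \cite[Section~11.5.3]{Ro03}. Write $\Cu$ for the uniform Roe algebra, $\rL(\Gamma)$ for the group von Neumann algebra, and
\[
\mathcal I(\Gamma)=\Cu\cap\rL(\Gamma).
\]
The group has the \emph{invariant translation approximation property} (ITAP) if $\mathcal I(\Gamma)=\Cr$. Zacharias proved this equality for groups with the Haagerup--Kraus approximation property (AP) \cite{Za06}. Lafforgue and de la Salle showed that $\SL_3(\Z)$ does not have (AP) \cite{LdlS11}, which left Roe's question open for this group.

Houdayer and Le Bars recently met the question in the rigidity theory of lattices \cite{HLB26}. For an irreducible lattice $\Gamma$ in a product $G$ of at least two center-free rank-one simple Lie groups, they proved a noncommutative version of Dani's factor theorem: every $\rC^*$-algebra between $\Cr$ and $\rC(G/P)\rtimes_r\Gamma$ is a crossed product $\rC(G/Q)\rtimes_r\Gamma$. For a general semisimple group, such a classification would say in particular that $\Cr$ is the only intermediate algebra with scalar Fourier coefficients. They showed that this case is equivalent to ITAP, and singled out $\SL_3(\Z)$ as an open example.

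By the Hahn--Banach theorem and the Jordan decomposition, ITAP holds if and only if every state of $\Cr$ has a unique state extension to $\mathcal I(\Gamma)$. We prove uniqueness for all states coming from the regular representation. Let $\tau$ be the canonical trace of $\rL(\Gamma)$.

\begin{maintheorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Gamma<\SL_3(\C)$ be a discrete subgroup and let $\omega$ be a state of $\rB(\ell^2(\Gamma))$ which agrees with $\tau$ on $\Cr$. Then
\begin{equation}\label{eq:main}
|\omega(x)-\tau(x)|\leq C\dist(x,\Cu)\qquad(x\in\rL(\Gamma)).
\end{equation}
Consequently, the following hold for every $x\in\mathcal I(\Gamma)$ and $\varepsilon>0$.
\begin{enumerate}[\rm (i)]
\item If $x=x^*$, there are $x_\pm\in\Cr$ with $x_-\leq x\leq x_+$ and $\tau(x_+-x_-)<\varepsilon$.
\item There are $y\in\C[\Gamma]$ and $f\in\Cr$ with $0\leq f\leq1$ such that
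\[
\tau(f)>1-\varepsilon,\qquad\|(x-y)f\|<\varepsilon,\qquad\|f(x-y)\|<\varepsilon.
\]
\item If $\Pi$ is a unital representation of $\mathcal I(\Gamma)$ on $H$ and $T:\ell^2(\Gamma)\to H$ is bounded and $\Gamma$-equivariant, then $\Pi(x)T=Tx$. In particular, the restriction to $\Cr$ of a normal state of $\rL(\Gamma)$ has a unique state extension to $\mathcal I(\Gamma)$.
\end{enumerate}
\end{maintheorem}

If $\rL(\Gamma)$ is viewed as an algebra of bounded measurable functions, then ITAP says that the elements of $\mathcal I(\Gamma)$ are continuous. Assertion (i) says that they are Riemann integrable, which for functions means continuous almost everywhere. This fails for general elements of $\rL(\Gamma)$, as one sees from the indicator of a dense open set of small measure in the dual of an infinite cyclic subgroup. Similarly, the content of (ii) is that $f$ lies in $\Cr$.

For the boundary crossed product, with its canonical expectation $\rE$, we obtain an intrinsic description of the scalar-expectation case.

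\begin{maincorollary}\label{cor:dani}
Let $G$ be $\SL_3(\R)$ or $\SL_3(\C)$, let $P<G$ be a minimal parabolic subgroup and let $\Gamma<G$ be a lattice. For a $\rC^*$-algebra $\Cr\subset\mathcal D\subset\rC(G/P)\rtimes_r\Gamma$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\rE(\mathcal D)=\C1$.
\item The canonical trace of $\Cr$ has a unique state extension to $\mathcal D$.
\item $\Pi(\mathcal D)''=\Pi(\Cr)''$ for every unital representation $\Pi$ of $\mathcal D$ whose restriction to $\Gamma$ is contained in a multiple of the regular representation.
\end{enumerate}
\end{maincorollary}

These results fall short of ITAP. They show that a failure of ITAP could be detected only in representations disjoint from the regular one, and we do not treat those. Our last result shows that the exceptional set cannot be removed from the estimate \eqref{eq:main}.

\begin{maintheorem}\label{thm:obstruction}
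Let $\Gamma=\SL_3(\Z)$. For every $\varepsilon>0$ there is $x\in\rL(\Gamma)$ with
\[
\|x\|\leq2,\qquad\dist(x,\Cu)<\varepsilon,\qquad\dist(x,\Cr)\geq\tfrac13.
\]
\end{maintheorem}

\subsection*{Relation to approximation properties}
The theorem of Zacharias rests on completely bounded Fourier multipliers. So does Suzuki's Fourier reconstruction theorem \cite[Proposition~3.4]{Su17}, which is used in \cite{HLB26}. This approach is closed for $\SL_3(\Z)$. Katsura and Uuye showed that ITAP with coefficients in an operator space fails for this group \cite[Corollary~1.8]{KU14}, and de Laat proved that $\rC^*_\lambda(\SL_3(\Z))$ does not even have the Banach space approximation property \cite{dL26}. We know of no earlier result of the type of Theorem~\ref{thm:main} for a lattice in a simple Lie group of higher rank.

The closest positive result is due to Lai and Liu \cite{LL26}. They proved that the noncommutative $\rL^4$-space of a lattice in $\SL_3$ has the completely contractive approximation property. The multiplier bounds of Section~\ref{sec:fourth} are of the same nature, and we prove them in the form we need. Approximation in $\rL^4$ applies to every element of $\rL(\Gamma)$ and gives no control on a non-normal state. The new ingredient is the boundary estimate of Section~\ref{sec:boundary}. It is a noncommutative relative of C\'ordoba's estimate for the planar Kakeya maximal function \cite{Co77}, with the logarithmic loss removed by averaging over scales, a device also used in \cite{LL26}. A link between Kakeya sets and higher-rank lattices was found by de la Salle \cite{dlS26}. Our self-bounding arguments follow Cotlar's method, which Mei and Ricard brought to free groups \cite{MR17}.

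\subsection*{Idea of the proof}
A flag $\xi$ in $\C^3$ has an amenable stabilizer. We use this to construct cutoffs $h_R(g,\xi)$ which define uniformly bounded Schur multipliers $\Theta_R$ converging to the identity on $\Cu$. They destroy invariance, since they depend on $\xi$. The task is to prove
\begin{equation}\label{eq:maximal}
\omega\bigl(\Theta_R(x)^*\Theta_R(x)\bigr)\leq C\|x\|_4^2\qquad(x\in\rL(\Gamma)),
\end{equation}
uniformly in $R$ and in the extension $\omega$ of the trace. The state $\omega$ may correlate the flag with the spectrum of $x$, so \eqref{eq:maximal} is a maximal inequality.

The main tool is the mixed discriminant of three positive matrices. When one argument is fixed, its negative powers are positive definite kernels in the other two, and any of the three arguments can be the fixed one. This symmetry controls the functions which measure the distance from $\xi$ to the attracting flag of $g$. The cutoff $h_R$ also involves a function measuring incidence between a point and a line, which is the source of the failure of (AP). We dominate its contribution by a positive quadratic expression in $x$. The same symmetry converts that expression into a distance term applied to $x^*x$, and this produces the fourth moment in \eqref{eq:maximal}.

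\tableofcontents

\section{Mixed discriminants and fourth moments}\label{sec:fourth}

Fix a discrete subgroup $\Gamma<\SL_3(\C)$ and a real parameter $R\geq1$. In this section and the next, the constants $C$ may depend on $\Gamma$, on a number $L\geq1$ and on fixed cutoff functions. They never depend on $R$, on a frequency $\theta$, or on the operators and representations involved. We write $W(\theta)$ for a function of the form $\exp(C(1+|\theta|^{1/2}))$. Note that $W(\theta+v)\leq W(\theta)W(v)$.

Let $\mathcal G$ be the set of real functions $F\in\rC_c^\infty(\R)$ such that $\|F^{(j)}\|_\infty\leq M^{j+1}(j!)^{3/2}$ for some $M$ and all $j$. This Gevrey class is stable under multiplication by $e^u$, and contains functions equal to $1$ on a given compact interval and supported in a given neighborhood of it \cite[Theorem~1.4.2]{Ho90}. For $F\in\mathcal G$, integration by parts gives
\[
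F(u)=\int\widehat F(\theta)e^{i\theta u}\,d\theta,\qquad|\widehat F(\theta)|\leq Ce^{-c|\theta|^{2/3}},
\]
with $c>0$. Hence $\widehat FW$ is integrable for every $W$.

\subsection{A positive definite kernel}
Give the Hermitian $3\times3$ matrices the inner product $\langle S,T\rangle=\tr(ST)$ and the associated norm $|S|$. The mixed discriminant is the symmetric trilinear form $D$ with $D(S,S,S)=6\det S$. It is invariant under the simultaneous action $S\mapsto gSg^*$ of $\SL_3(\C)$. If $p$ is a rank-one projection and $S^p=(1-p)S(1-p)$, then
\begin{equation}\label{eq:D}
\begin{aligned}
D(1,S,T)&=\tr S\,\tr T-\langle S,T\rangle,\\
D(p,S,T)&=\tr S^p\,\tr T^p-\langle S^p,T^p\rangle.
\end{aligned}
\end{equation}
For $g\in\SL_3(\C)$, put
\[
S_g=gg^*,\qquad a(g)=\tr S_g,\qquad a'(g)=\tr S_g^{-1}=a(g^{-1}),\qquad s_g=S_g/a(g).
\]
The automorphism $g\mapsto(g^*)^{-1}$ replaces $S_g$ by $S_g^{-1}$. Each estimate below therefore has a \emph{dual} version, obtained by applying it to the image of $\Gamma$, and we mark the dual objects with a prime.

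The function $a$ is submultiplicative, $a\geq3$, and $a'\leq a^2$. Put
\[
\Gamma_R=\{g\in\Gamma\mid a(g)\leq e^R,\ a'(g)\leq e^R\}.
\]
Discreteness and volume growth give $|\Gamma_R|\leq e^{CR}$.

Let $\Delta(g,k)=D(1,S_g,S_k)$. By \eqref{eq:D} and the invariance and symmetry of $D$,
\begin{equation}\label{eq:Delta}
\Delta(g,k)=a(g)a(k)\bigl(1-\langle s_g,s_k\rangle\bigr),\qquad\Delta(g,gk)=\Delta(g^{-1},k).
\end{equation}
Moreover $\Delta(g,g)=2a'(g)$, so $|s_g|\leq1-a(g)^{-2}$.

Write $(1-r)^{-1/R}=\sum_{n\geq0}c_nr^n$. Then $c_0=1$ and $c_n\geq1/(Rn)$ for $n\geq1$. Define real vectors
\[
\Phi(g)=a(g)^{-1/R}\bigoplus_{n\geq0}c_n^{1/2}s_g^{\otimes n},\qquad\Psi(g)=\Phi(g)\oplus\delta_g\qquad(g\in\Gamma),
\]
in the complexified Fock space $\mathcal F$ and in $\mathcal F\oplus\ell^2(\Gamma)$, respectively. Then $\langle\Phi(g),\Phi(k)\rangle=\Delta(g,k)^{-1/R}$, and in particular $\|\Phi(g)\|\leq1$.

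A \emph{column} is a function $y$ from $\Gamma$ to a Hilbert space $K$ such that $\sum_gy(g)\otimes\lambda_g$ is a bounded operator from $\ell^2(\Gamma)$ to $K\otimes\ell^2(\Gamma)$. Inner products are linear in the first variable, so $y^*y\in\rL(\Gamma)$ has Fourier coefficients $(y^*y)(k)=\sum_g\langle y(gk),y(g)\rangle$. Put
\[
\|y\|_2^2=\tau(y^*y),\qquad\|y\|_4^2=\|y^*y\|_2.
\]
Then $\|y\|_2\leq\|y\|_4$. Multiplication or tensoring of a column by a function on $\Gamma$ is pointwise. Thus $\Psi\otimes y$ is the column $g\mapsto\Psi(g)\otimes y(g)$.

\begin{proposition}\label{prop:square}
For every finitely supported column $y$, one has
\[
\|\Psi\otimes y\|_4^2\leq2\|y\|_4^2.
\]
\end{proposition}

\begin{proof}
For columns $y_1,y_2$ with values in $K$, define
\[
\beta(y_1,y_2)(k)=\sum_g\langle y_2(gk),y_1(g)\rangle\,\Delta(g,gk)^{-1/R}.
\]
Let $\Phi_j$ be the coordinates of $\Phi$ in a real orthonormal basis. By \eqref{eq:Delta}, $\Delta(g,gk)^{-1/R}=\sum_j\Phi_j(g^{-1})\Phi_j(k)$. Hence, for finitely supported $v:\Gamma\to\C$,
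\[
\sum_k\beta(y_1,y_2)(k)v(k)=\sum_j\sum_g\Bigl\langle\sum_ky_2(gk)\Phi_j(k)v(k),\ \Phi_j(g^{-1})y_1(g)\Bigr\rangle.
\]
As a function of $g$, the inner sum is the image of $k\mapsto(\Phi_jv)(k^{-1})$ under the operator $y_2$. Since $\sum_j\Phi_j^2\leq1$, the Cauchy--Schwarz inequality gives $\|\beta(y_1,y_2)\|_2\leq\|y_1\|_2\|y_2\|$. The identity $\beta(y_1,y_2)(k)=\overline{\beta(y_2,y_1)(k^{-1})}$ then gives $\|\beta(y_1,y_2)\|_2\leq\|y_1\|\,\|y_2\|_2$ as well.

Let $y=U|y|$ be the polar decomposition and put $y_z=U|y|^{2z}$ for $0\leq\operatorname{Re}z\leq1$. The function $z\mapsto\sum_k\beta(y_{1-\bar z},y_z)(k)v(k)$ is bounded and continuous on this strip, and holomorphic in its interior. On both boundary lines its modulus is at most $\|y\|_4^2\|v\|_2$. The three-lines theorem at $z=1/2$ yields $\|\beta(y,y)\|_2\leq\|y\|_4^2$. Finally,
\[
(\Psi\otimes y)^*(\Psi\otimes y)=\beta(y,y)+\|y\|_2^2\,1.\qedhere
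\]
\end{proof}

\subsection{Imaginary powers}
Fix $L\geq1$ and put $\rho=1-e^{-3LR}$. There is an integer $N\leq e^{CR}$ such that
\begin{equation}\label{eq:N}
|\Gamma_{LR}|\sum_{n>N}\rho^n\leq1,\qquad\sum_{n=1}^N\frac1n\leq CR.
\end{equation}
For $n\geq1$, the coefficient of $r^n$ in $(1-r)^{-z}$ is $\frac zn\prod_{j<n}(1+z/j)$. For imaginary $z$, the product has modulus at most $e^{\pi|z|/2}$. Therefore
\begin{equation}\label{eq:binomial}
(1-r)^{i\theta/R}=\sum_{n\geq0}b_nr^n,\qquad b_0=1,\qquad|b_n|\leq\frac{W(\theta)}{Rn}\quad(n\geq1,\ |\theta|\leq R^2).
\end{equation}

\begin{lemma}\label{lem:powers}
For every $\theta\in\R$, there is a continuous map $\Xi_\theta$ from the positive semidefinite matrices $T$ of trace one to a finite-dimensional subspace of $\mathcal F\oplus\ell^2(\Gamma)$ such that $\|\Xi_\theta(T)\|\leq W(\theta)$ and
\[
\bigl(1-\langle s_g,T\rangle\bigr)^{i\theta/R}=a(g)^{1/R}\langle\Psi(g),\Xi_\theta(T)\rangle\qquad(g\in\Gamma_{LR}).
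\]
\end{lemma}

\begin{proof}
Suppose first that $|\theta|\leq R^2$. Take the $\mathcal F$-component of $\Xi_\theta(T)$ to be $\bigoplus_{n\leq N}\overline{b_n}c_n^{-1/2}T^{\otimes n}$. Its squared norm is at most $1+W(\theta)^2\sum_{n=1}^N1/(Rn)$. Take the $\ell^2(\Gamma)$-component to be
\[
g\longmapsto\mathbf 1_{\Gamma_{LR}}(g)\,a(g)^{-1/R}\sum_{n>N}\overline{b_n}\langle s_g,T\rangle^n.
\]
Since $|\langle s_g,T\rangle|\leq\rho$ on $\Gamma_{LR}$, both components satisfy the required bound by \eqref{eq:N}.

If $|\theta|>R^2$, take the $\mathcal F$-component to be zero and represent the whole function by the second component. Its norm is at most $|\Gamma_{LR}|^{1/2}\leq e^{CR}\leq W(\theta)$.
\end{proof}

\subsection{Radial cutoffs}
Put $u=R^{-1}\log a$ and $u'=R^{-1}\log a'$, regarded as functions on $\Gamma$.

\begin{proposition}\label{prop:radial}
Let $F\in\mathcal G$. For all $x\in\rL(\Gamma)$ and $\theta\in\R$,
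\[
\|F(u)e^{i\theta u}x\|_4\leq W(\theta)\|x\|_4.
\]
The same holds with $u'$ in place of $u$.
\end{proposition}

\begin{proof}
The multiplier has finite support, and $\C[\Gamma]$ is $\|\cdot\|_4$-dense in $\rL(\Gamma)$ by Kaplansky's theorem. We may thus assume that $x\in\C[\Gamma]$. Put $x_\theta=F(u)e^{i\theta u}x$, and choose $L_0\geq1$ with $\supp F\subset[-L_0,L_0]$. The coefficients
\[
(x_\theta x_\theta^*)(k)=\sum_gx_\theta(kg)\overline{x_\theta(g)}
\]
involve only $g\in\Gamma_{2L_0R}$ and vanish unless $k\in\Gamma_{4L_0R}$. We restrict to such $g$ and $k$, and use Lemma~\ref{lem:powers} with $L=6L_0$. For the rest of the proof, $W$ is the function provided by that lemma.

The identity $\Delta(k,kg)=\Delta(k^{-1},g)$ reads
\[
a(kg)=\frac{a(k^{-1})}{a(k)}\,a(g)\,\frac{1-\langle s_g,s_{k^{-1}}\rangle}{1-\langle s_{kg},s_k\rangle}.
\]
For $\vartheta\in\R$, it follows that
\[
e^{(i\vartheta-1)u(kg)}=e^{(i\vartheta+1)u(g)}\langle\Psi(kg)\otimes\Psi(g),Z_\vartheta(k)\rangle,
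\]
where $Z_\vartheta(k)$ is a unimodular multiple of $\Xi_{-\vartheta}(s_k)\otimes\Xi_\vartheta(s_{k^{-1}})$. Put $F_1(u)=e^uF(u)$ and $y_v=F_1(u)e^{-ivu}x$. Expanding $F_1(u(kg))$ as a Fourier integral gives
\[
(x_\theta x_\theta^*)(k)=\int\widehat{F_1}(v)\Bigl\langle\sum_g(\Psi\otimes x)(kg)\otimes\overline{(\Psi\otimes y_v)(g)},\ Z_{\theta+v}(k)\Bigr\rangle\,dv.
\]
For finitely supported columns $y_1,y_2$, expansion in orthonormal bases shows that
\[
\sum_k\Bigl\|\sum_gy_1(kg)\otimes\overline{y_2(g)}\Bigr\|^2=\tau(y_1^*y_1\,y_2^*y_2)\leq\|y_1\|_4^2\|y_2\|_4^2.
\]
Minkowski's inequality and Proposition~\ref{prop:square} now give
\begin{equation}\label{eq:cotlar}
\|x_\theta\|_4^2=\|x_\theta x_\theta^*\|_2\leq2W(\theta)^2\|x\|_4\int|\widehat{F_1}(v)|W(v)^2\|y_v\|_4\,dv.
\end{equation}

Let $M=\sup_\theta\|x_\theta\|_4/W(\theta)$, which is finite. Choose $F_2\in\mathcal G$ equal to $e^u$ on $\supp F$. Then $y_v=\int\widehat{F_2}(w)x_{w-v}\,dw$, so $\|y_v\|_4\leq CMW(v)$. Substituting in \eqref{eq:cotlar} gives $M^2\leq CM\|x\|_4$, and hence $M\leq C\|x\|_4$. The last assertion is the dual statement.
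\end{proof}

\section{The boundary maximal inequality}\label{sec:boundary}

We realize the flag manifold $X$ of $\C^3$ as the set of pairs $\xi=(p,q)$ of orthogonal rank-one projections. An element $g$ moves the range of $p$ by $g$ and the range of $q$ by $(g^*)^{-1}$. Duality exchanges $p$ and $q$. Define
\begin{align*}
A(g,\xi)&=\tr((1-p)S_g),&B(g,\xi)&=\tr(qS_g),\\
A'(g,\xi)&=\tr((1-q)S_g^{-1}),&B'(g,\xi)&=\tr(pS_g^{-1}),
\end{align*}
and put $\sigma(g,\xi)=S_g^p/A(g,\xi)$. Then
\begin{equation}\label{eq:ratios}
A/a=1-\langle s_g,p\rangle,\qquad B/A=1-\langle\sigma,1-p-q\rangle.
\end{equation}
Note that $A(g,\xi)=D(p,1,S_g)$, and that $g^{-1}p(g^*)^{-1}$ is $B'(g,\xi)$ times the first projection of $g^{-1}\xi$. Compute $D(p,S_g,S_k)$ first by \eqref{eq:D} and then by invariance under $g^{-1}$. This gives
\begin{equation}\label{eq:key}
A(g,\xi)A(k,\xi)\bigl(1-\langle\sigma(g,\xi),\sigma(k,\xi)\rangle\bigr)=B'(g,\xi)\,A(g^{-1}k,g^{-1}\xi).
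\end{equation}
Taking $k=g$ and using $B'\geq1/a$ and $A\leq a$, we find $|\sigma|\leq1-a^{-3}$. Thus $|\sigma|\leq\rho$ on $\Gamma_{LR}\times X$.

Throughout this section, fix a unital representation of $\rC(X)$ on a Hilbert space $H$ and a unitary representation $\pi$ of $\Gamma$ on $H$ with $\pi(g)f\pi(g)^*=f(g^{-1}\,\cdot\,)$. Fix also a vector $\eta\in H$ whose translates $\eta_g=\pi(g)\eta$ are \emph{orthonormal}.

\subsection{Distance multipliers}
Let $y$ be a finitely supported column, and let $\phi$ be a function on $\Gamma\times X$, continuous in $\xi$, with values in a finite-dimensional Hilbert space $K_0$. Put
\[
[\phi,y]=\sum_g\phi(g,\cdot)\eta_g\otimes y(g)\in H\otimes K_0\otimes K.
\]
We use three elementary facts.
\begin{enumerate}[\rm (a)]
\item If $\phi$ does not depend on $\xi$, then $\|[\phi,y]\|=\|\phi\otimes y\|_2$, by orthonormality.
\item If $\Xi:X\to K_0$ is continuous, then $\|[\langle\phi,\Xi\rangle,y]\|\leq\|\Xi\|_\infty\|[\phi,y]\|$. Indeed, the row of operators formed by the coordinates of $\overline\Xi$ has norm at most $\|\Xi\|_\infty$.
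\item The triangle inequality gives $\|[\phi,y]\|\leq|\supp y|^{1/2}\|y\|_2\sup\|\phi\|$, where the supremum is over $\supp y\times X$.
\end{enumerate}

\begin{lemma}\label{lem:distance}
If $y$ is supported in $\Gamma_{LR}$, then
\[
\|[\log A,y]\|+\|[\log A',y]\|\leq CR\|y\|_2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ratios}, $\log A=\log a-\sum_{n\geq1}\frac1n\langle s_g^{\otimes n},p^{\otimes n}\rangle$. Facts (a) and (b) give
\[
\|[\log A,y]\|\leq\Bigl(LR+\sum_{n\geq1}\frac{\rho^n}n\Bigr)\|y\|_2=4LR\|y\|_2.
\]
The estimate for $A'$ is dual.
\end{proof}

\subsection{Incidence multipliers}
The preceding proof does not apply to $B/A$, because $\sigma$ depends on both $g$ and $\xi$. The next proposition is the central step of the paper.

\begin{proposition}\label{prop:incidence}
If $y$ is a column supported in $\Gamma_{LR}$, then
\[
\|[(B/A)^{i\theta/R},y]\|\leq W(\theta)\|y\|_4\qquad(\theta\in\R).
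\]
\end{proposition}

\begin{proof}
Consider the finite quantity
\[
\mathcal E=\sum_{n\geq1}\frac1n\|[\sigma^{\otimes n},y]\|^2
\]
and its dual $\mathcal E'$. Put $r=\langle\sigma,1-p-q\rangle$, so that $B/A=1-r$. Since $|1-p-q|=1$, fact (b) gives $\|[r^n,y]\|\leq\|[\sigma^{\otimes n},y]\|$. Use this and the Cauchy--Schwarz inequality for $n\leq N$, and use (c) for $n>N$. By \eqref{eq:N},
\begin{equation}\label{eq:series}
\sum_{n\geq1}\frac1n\|[r^n,y]\|\leq C\sqrt{R\mathcal E}+\|y\|_2.
\end{equation}
The dual of \eqref{eq:series} and Lemma~\ref{lem:distance} imply
\begin{equation}\label{eq:logB}
\|[\log B',y]\|\leq C\sqrt{R\mathcal E'}+CR\|y\|_2.
\end{equation}

We now compute $\mathcal E$. Expanding the squares gives
\[
\mathcal E=\sum_{g,k}\langle y(k),y(g)\rangle\,\bigl\langle-\log\bigl(1-\langle\sigma(g,\cdot),\sigma(k,\cdot)\rangle\bigr)\eta_k,\ \eta_g\bigr\rangle.
\]
By \eqref{eq:key}, the function acting on $\eta_k$ is
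\[
\log A(k,\xi)+\log A(g,\xi)-\log B'(g,\xi)-\log A(g^{-1}k,g^{-1}\xi).
\]
Covariance gives $\langle f(g^{-1}\,\cdot\,)\eta_k,\eta_g\rangle=\langle f\eta_{g^{-1}k},\eta\rangle$ for $f\in\rC(X)$. The matrix coefficient of the last term therefore depends only on $g^{-1}k$, and
\[
\mathcal E=\bigl\langle[\log A,y],[1,y]\bigr\rangle+\bigl\langle[1,y],[\log A-\log B',y]\bigr\rangle-\bigl\langle[\log A,y^*y],\eta\bigr\rangle.
\]
The element $y^*y$ is supported in $\Gamma_{2LR}$, and $\|y^*y\|_2=\|y\|_4^2$. Lemma~\ref{lem:distance} and \eqref{eq:logB} yield
\[
\mathcal E\leq CR\|y\|_4^2+C\sqrt{R\mathcal E'}\,\|y\|_4.
\]
The dual inequality has $\mathcal E$ and $\mathcal E'$ exchanged. Applying the appropriate one to the larger of the two quantities, we obtain $\max(\mathcal E,\mathcal E')\leq CR\|y\|_4^2$.

The right-hand side of \eqref{eq:series} is thus at most $CR\|y\|_4$. For $|\theta|\leq R^2$, the proposition follows from \eqref{eq:binomial}. For $|\theta|>R^2$, it follows from (c), since $|\Gamma_{LR}|^{1/2}\leq W(\theta)$.
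\end{proof}

\subsection{The cutoffs}
Fix $\chi\in\mathcal G$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $g\in\SL_3(\C)$ and $\xi\in X$, define
\begin{equation}\label{eq:h}
h_R(g,\xi)=\chi\Bigl(\frac{\log a}{120R}\Bigr)\chi\Bigl(\frac{\log A}R\Bigr)\chi\Bigl(\frac{\log A'}R\Bigr)\chi\Bigl(\frac{\log B}R\Bigr).
\end{equation}
The function $h_R(g,\cdot)$ vanishes for all but finitely many $g\in\Gamma$, so $[h_R,x]$ is defined for every $x\in\rL(\Gamma)$. Since $1/a'\leq B\leq A\leq a$ and $1/a\leq A'\leq a'$, we have $h_R(g,\cdot)=1$ for $g\in\Gamma_R$.

\begin{theorem}\label{thm:boundary}
There is a constant $C_\Gamma$, depending only on $\Gamma$, such that
\[
\|[h_R,x]\|\leq C_\Gamma\|x\|_4\qquad(x\in\rL(\Gamma),\ R\geq1).
\]
\end{theorem}

\begin{proof}
Choose $\psi\in\mathcal G$ equal to $1$ on $[0,480]$, so that $h_R=\psi(u)\psi(u')h_R$, and choose $L$ with $\supp\psi\subset[-L,L]$. Expand the four factors of \eqref{eq:h} as Fourier integrals. Then $h_R$ is the integral, against $\prod_{j=0}^3\widehat\chi(\theta_j)\,d\theta_j$, of the functions
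\[
\psi(u)e^{i\vartheta u}\,\psi(u')e^{i\theta_2u'}\,(A/a)^{i(\theta_1+\theta_3)/R}\,(A'/a')^{i\theta_2/R}\,(B/A)^{i\theta_3/R},
\]
where $\vartheta=\theta_0/120+\theta_1+\theta_3$. By \eqref{eq:ratios}, Lemma~\ref{lem:powers} and its dual,
\[
(A/a)^{i(\theta_1+\theta_3)/R}(A'/a')^{i\theta_2/R}=e^{u+u'}\bigl\langle\Psi(g)\otimes\Psi'(g),\ \Xi_{\theta_1+\theta_3}(p)\otimes\Xi'_{\theta_2}(q)\bigr\rangle
\]
on $\Gamma_{LR}\times X$. Put $\psi_1(u)=e^u\psi(u)$ and
\[
y_\theta=\Psi\otimes\Psi'\otimes\bigl(\psi_1(u)e^{i\vartheta u}\,\psi_1(u')e^{i\theta_2u'}x\bigr).
\]
This column is supported in $\Gamma_{LR}$. Propositions~\ref{prop:square} and~\ref{prop:radial} and their duals give $\|y_\theta\|_4\leq2W(\vartheta)W(\theta_2)\|x\|_4$. The argument for (b) gives
\[
\|[h_R,x]\|\leq\int W(\theta_1+\theta_3)W(\theta_2)\,\|[(B/A)^{i\theta_3/R},y_\theta]\|\prod_{j=0}^3|\widehat\chi(\theta_j)|\,d\theta_j.
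\]
The theorem follows from Proposition~\ref{prop:incidence} and the integrability of $\widehat\chi W$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dani}}

\subsection{Schur multipliers}
We show that the cutoffs $h_R$ are uniformly bounded in operator norm. The Schur norm of a kernel is the norm of entrywise multiplication by that kernel. It is submultiplicative, and a kernel $f(s)\tilde f(t)$ has Schur norm at most $\|f\|_\infty\|\tilde f\|_\infty$.

\begin{lemma}\label{lem:schur}
Let $\mathsf b:\R^m\times\R^m\to\R^m$ be bilinear. Let $F(r,u)$ be a smooth function on $\R^2$ which vanishes for large $u$, and assume that $\partial_uF$ is supported in a compact subset of $\R\times[u_0,\infty)$. Let $f,\tilde f$ be real functions and $v,\tilde v,w,\tilde w$ be $\R^m$-valued functions on arbitrary sets, with $|w|,|\tilde w|\leq e^{u_0R/4}$. Then the kernel
\[
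F\Bigl(f(s)+\tilde f(t),\ R^{-1}\log\bigl|v(s)+\tilde v(t)+\mathsf b(w(s),\tilde w(t))\bigr|^2\Bigr)
\]
has Schur norm bounded by a constant depending only on $F$ and $\mathsf b$.
\end{lemma}

\begin{proof}
The function $F$ is compactly supported in $r$. Write $F(r,u)=\int e^{i\theta r}F_\theta(u)\,d\theta$, where $\|F_\theta^{(j)}\|_{1}$ decreases rapidly in $\theta$ for each $j\geq1$. Fix a large integer $M$. Taylor's formula for $\phi(t)=F_\theta(R^{-1}\log t)$ gives
\[
\phi(t)=\int(1-t/\varrho)_+^M\,d\mu(\varrho),\qquad d\mu(\varrho)=\frac{(-1)^{M+1}}{M!}\varrho^M\phi^{(M+1)}(\varrho)\,d\varrho.
\]
The measure $\mu$ is supported in $[e^{u_0R},\infty)$, and $\|\mu\|\leq C_M\sum_{j=1}^{M+1}R^{1-j}\|F_\theta^{(j)}\|_1$.

Divide $v,\tilde v$ by $\varrho^{1/2}$ and $w,\tilde w$ by $\varrho^{1/4}$. It remains to bound the Schur norm of $(1-|v+\tilde v+\mathsf b(w,\tilde w)|^2)_+^M$ when $|w|,|\tilde w|\leq1$. This kernel is the integral over $\zeta\in\R^m$ of
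\[
e^{i\langle\zeta,v(s)\rangle}\,e^{i\langle\zeta,\tilde v(t)\rangle}\,e^{i\langle\zeta,\mathsf b(w(s),\tilde w(t))\rangle}
\]
against a function which is $O((1+|\zeta|)^{1-M})$. Multiply the last factor by a smooth cutoff in $(w,\tilde w)\in\R^{2m}$ and expand it as a Fourier integral in these variables. This shows that its Schur norm is $O((1+|\zeta|)^{2m+1})$. The choice $M=3m+4$ completes the proof.
\end{proof}

Let $\xi_0=(E_{11},E_{33})\in X$, where the $E_{ij}$ are the matrix units. This flag is fixed by the upper triangular matrices.

\begin{proposition}\label{prop:schur}
The kernel $h_R(s^{-1}t,s^{-1}\xi_0)$ on $\SL_3(\C)\times\SL_3(\C)$ has Schur norm at most an absolute constant $C_0$, for all $R\geq1$.
\end{proposition}

\begin{proof}
For $k,k'\in\operatorname{SU}(3)$, one has $h_R(kgk',k\xi)=h_R(g,\xi)$. By the Iwasawa decomposition, it suffices to consider $h_R(s^{-1}t,\xi_0)$ on the group of matrices
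\[
t=\begin{pmatrix}1&X_t&Z_t\\0&1&Y_t\\0&0&1\end{pmatrix}\operatorname{diag}(\alpha_t,\beta_t,\gamma_t),\qquad\alpha_t,\beta_t,\gamma_t>0,\quad\alpha_t\beta_t\gamma_t=1.
\]
The kernel is invariant under left translation by this group. At the point $(s^{-1}t,\xi_0)$, direct computation gives $B=\gamma_t^2/\gamma_s^2$ and
\begin{equation}\label{eq:iwasawa}
\begin{aligned}
A&=\frac{\gamma_t^2}{\beta_s^2}\Bigl(\frac{\beta_t^2}{\gamma_t^2}+\frac{\beta_s^2}{\gamma_s^2}+|Y_t-Y_s|^2\Bigr),\\
A'&=\frac{\beta_s^2}{\alpha_t^2}\Bigl(\frac{\alpha_t^2}{\beta_t^2}+\frac{\alpha_s^2}{\beta_s^2}+|X_t-X_s|^2\Bigr).
\end{aligned}
\end{equation}

We first localize. Where the kernel is nonzero, $\beta_t/\beta_s$ and $\gamma_t/\gamma_s$ lie in $[e^{-R},e^R]$. Partition the group according to the grid square of side $R$ containing $(\log\beta_t,\log\gamma_t)$. The kernel is then a sum of nine kernels, each a direct sum of blocks with disjoint rows and disjoint columns. It suffices to bound one block. After a diagonal left translation, we may assume that $s$ and $t$ satisfy $|\log\beta|,|\log\gamma|\leq2R$, and hence $|\log\alpha|\leq4R$.

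By \eqref{eq:iwasawa}, the kernel now vanishes unless $|X_t-X_s|,|Y_t-Y_s|\leq e^{7R}$. Partition again, using cubes of side $e^{7R}$ in the coordinates $(X,Y)\in\R^4$, and translate by a unipotent matrix. At the cost of a factor $3^4$, we may also assume that $s$ and $t$ satisfy $|X|,|Y|\leq3e^{7R}$.

On this set we bound the four factors of \eqref{eq:h} separately. The factor involving $B$ has Schur norm at most $\|\widehat\chi\|_1$. Choose a smooth function $\kappa$ equal to $1$ on $[-12,12]$ and supported in $[-13,13]$. By \eqref{eq:iwasawa}, the factors involving $A$ and $A'$ are covered by Lemma~\ref{lem:schur}, with $F(r,u)=\kappa(r)\chi(r+u)$ and $w=\tilde w=0$.

For the factor involving $a$, let $s_0,t_0$ be obtained from $s,t$ by setting $Z=0$. Then
\[
s^{-1}t=\frac{\gamma_t}{\alpha_s}\Bigl((Z_t-Z_s)E_{13}+w(s)\tilde w(t)\Bigr),\qquad w(s)=\alpha_ss_0^{-1},\quad\tilde w(t)=\gamma_t^{-1}t_0.
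\]
The Hilbert--Schmidt norms of $w(s)$ and $\tilde w(t)$ are at most $27e^{22R}\leq e^{26R}$, and $|\log(\gamma_t^2/\alpha_s^2)|\leq12R$. Let $\chi_+$ equal $\chi$ on $[0,\infty)$ and $1$ on $(-\infty,0]$. Since $\log a>0$, we may replace $\chi$ by $\chi_+$ in this factor. Lemma~\ref{lem:schur} applies with $\mathsf b$ the matrix product, $F(r,u)=\kappa(r)\chi_+((r+u)/120)$ and $u_0=104$.
\end{proof}

\subsection{Extensions of the trace}
Let $\Theta_R$ be the Schur multiplier on $\rB(\ell^2(\Gamma))$ with kernel $(s,t)\mapsto h_R(st^{-1},s\xi_0)$. By Proposition~\ref{prop:schur}, $\|\Theta_R\|\leq C_0$. Let $f\in\rC(X)$ act on $\ell^2(\Gamma)$ by $f\delta_t=f(t\xi_0)\delta_t$. This action is covariant for $\lambda$, and
\begin{equation}\label{eq:Theta}
\Theta_R(x)=\sum_gx(g)\,h_R(g,\cdot)\lambda_g\qquad(x\in\rL(\Gamma)).
\end{equation}
An operator $z$ of finite propagation is a finite sum $\sum_gb_g\lambda_g$ with $b_g\in\ell^\infty(\Gamma)$. It satisfies $\Theta_R(z)=z$ for all large $R$.

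\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the GNS representation of $\omega$, the translates of the cyclic vector are orthonormal, because $\omega=\tau$ on $\Cr$. Thus \eqref{eq:Theta} and Theorem~\ref{thm:boundary} prove \eqref{eq:maximal}. In particular, $|\omega(\Theta_R(x))|\leq C_\Gamma\|x\|_4$ for $x\in\rL(\Gamma)$.

Let $x\in\rL(\Gamma)$, let $y\in\C[\Gamma]$ and let $z$ have finite propagation. For large $R$,
\[
x-y=\Theta_R(x-y)+(\operatorname{id}-\Theta_R)(x-z).
\]
Since $\omega(y)=\tau(y)$, it follows that
\[
|\omega(x)-\tau(x)|\leq(C_\Gamma+1)\|x-y\|_4+(C_0+1)\|x-z\|.
\]
Taking the infimum over $y$ and $z$ proves \eqref{eq:main} with $C=C_0+1$.

(i) For self-adjoint $T\in\rB(\ell^2(\Gamma))$, put $\overline\tau(T)=\inf\{\tau(c)\mid c\in\Cr,\ c\geq T\}$. This function is sublinear. By the Hahn--Banach theorem, there is a real-linear functional $\omega\leq\overline\tau$ with $\omega(x)=\overline\tau(x)$. It is positive and agrees with $\tau$ on $\Cr$, so its complexification is a state to which \eqref{eq:main} applies. Hence $\overline\tau(x)=\tau(x)$. The same holds for $-x$, which proves (i).

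(ii) Let $\delta>0$. Choose $y\in\C[\Gamma]$ with $2\|x-y\|_2^2<\delta$. Since $\mathcal I(\Gamma)$ is a $\rC^*$-algebra, (i) gives $c\in\Cr$ such that
\begin{equation}\label{eq:majorant}
(x-y)^*(x-y)+(x-y)(x-y)^*\leq c,\qquad\tau(c)<\delta.
\end{equation}
Take $\delta=\varepsilon^3$ and $f=(1+\varepsilon^{-2}c)^{-1}$. Then $\tau(1-f)\leq\varepsilon^{-2}\tau(c)<\varepsilon$. Both $\|(x-y)f\|^2$ and $\|f(x-y)\|^2$ are at most $\|fcf\|\leq\varepsilon^2/4$.

(iii) The operator $T$ intertwines $\Cr$. With $y$ and $c$ as in \eqref{eq:majorant},
\[
\|\Pi(x-y)T\delta_e\|^2\leq\|\Pi(c^{1/2})T\delta_e\|^2=\|Tc^{1/2}\delta_e\|^2\leq\|T\|^2\delta.
\]
Also $\|T(x-y)\delta_e\|^2\leq\|T\|^2\delta$. Letting $\delta\to0$ gives $\Pi(x)T\delta_e=Tx\delta_e$. Applying this to $x\lambda_g$ for all $g$ gives $\Pi(x)T=Tx$.

Finally, a normal state of $\rL(\Gamma)$ is the vector state of some $v\in\ell^2(\Gamma)$. Let $\varphi$ be a state of $\mathcal I(\Gamma)$ which agrees with it on $\Cr$, with GNS representation $\Pi$ and cyclic vector $\eta$. The map $cv\mapsto\Pi(c)\eta$, for $c\in\Cr$, extends to an equivariant partial isometry $T$ with $T^*\eta=v$. Hence $\varphi(x)=\langle Txv,\eta\rangle=\langle xv,v\rangle$.
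\end{proof}

\subsection{Intermediate subalgebras}

\begin{proof}[Proof of Corollary~\ref{cor:dani}]
We use the following facts from \cite[Section~6]{HLB26}. Every $\Gamma$-orbit in $G/P$ is dense. The representation of $\rC(G/P)\rtimes_r\Gamma$ on $\ell^2(\Gamma)$ induced from a point is faithful and has range in $\Cu$. An element is sent into $\rL(\Gamma)$ if and only if all its Fourier coefficients are scalar. Since $\mathcal D$ contains the canonical unitaries, (i) therefore means that $\mathcal D\subset\mathcal I(\Gamma)$ in this representation.

Assume (i). Every state of $\mathcal D$ extends to $\mathcal I(\Gamma)$, so Theorem~\ref{thm:main} gives (ii). Now let $\Pi$ be as in (iii), acting on $H$, and let $x\in\mathcal D$. All the elements in \eqref{eq:majorant} belong to $\mathcal D$. The proof of Theorem~\ref{thm:main}(iii) thus gives $\Pi(x)T=Tx$ for every bounded equivariant $T:\ell^2(\Gamma)\to H$. If $V$ commutes with $\Pi(\Cr)$, then $VT$ is also equivariant, and
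\[
V\Pi(x)T=VTx=\Pi(x)VT.
\]
The ranges of the operators $T$ span a dense subspace of $H$. Hence $V$ commutes with $\Pi(x)$, which proves (iii).

Conversely, the states $d\mapsto\rE(d)(\xi)$, for $\xi\in G/P$, all extend the trace, so (ii) implies (i). Applying (iii) to the representation on $\ell^2(\Gamma)$ gives $\mathcal D\subset\rL(\Gamma)$, so (iii) also implies (i).
\end{proof}

\section{An obstruction in operator norm}

We prove Theorem~\ref{thm:obstruction} inside $\Z^2\rtimes\SL_2(\Z)$, a group which is known not to be weakly amenable (see \cite{Oz12}). The argument uses the familiar observation of Bo\.zejko and Fendler that the edges of a tree split into a part which is sparse in each row and a part which is sparse in each column \cite{BF91}. Near the origin of the dual torus, such a splitting can be chosen measurably and equivariantly, but not continuously.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
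Let $\SL_2(\Z)$ act by inverse transposes on $\mathbb T^2=\widehat{\Z^2}$ and on $\mathbb P^1(\R)$. Fix $d\geq144$. Taking high powers of hyperbolic elements with distinct fixed points, choose free generators $s_1,\ldots,s_d$ of a subgroup $F<\SL_2(\Z)$ and pairwise disjoint intervals $I_i^\pm\subset\mathbb P^1(\R)$ such that $s_i(\mathbb P^1(\R)\setminus I_i^-)=I_i^+$. Put $\Lambda=\Z^2\rtimes F<\Gamma$.

Amplification over the right cosets of $\Lambda$ embeds $\rL(\Lambda)$ in $\rL(\Gamma)$ and $\rC^*_u(\Lambda)$ in $\Cu$. Compression to $\ell^2(\Lambda)$ sends $\Cr$ into $\rC^*_\lambda(\Lambda)$. It therefore suffices to construct $x$ for $\Lambda$.

Identify $\ell^2(\Lambda)$ with $\rL^2(\mathbb T^2;\ell^2(F))$ in the standard way. In the fiber over $\theta$, a function $f\in\rL^\infty(\mathbb T^2)$ acts by $\delta_t\mapsto f(t\theta)\delta_t$, while $F$ and $\ell^\infty(F)\subset\ell^\infty(\Lambda)$ act as usual. For almost every $\theta$, let $[\theta]\in\mathbb P^1(\R)$ be the direction of its representative in $(-\frac12,\frac12)^2$. Choose $\varphi\in\rC(\mathbb T^2)$ with $0\leq\varphi\leq1$ and $\varphi(0)=1$. Take its support so small that $[s_i^{-1}\theta]=s_i^{-1}[\theta]$ for every $i$ and every nonzero $\theta\in\supp\varphi$.

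Let $f_i(\theta)=\mathbf 1_{I_i^+}([\theta])$, and let $b_i^\pm\in\ell^\infty(F)$ be the indicator of the reduced words beginning with $s_i^{\pm1}$. Define
\[
x=\frac1{\sqrt d}\sum_{i=1}^d\varphi f_i\lambda_{s_i}\in\rL(\Lambda),\qquad z=\frac1{\sqrt d}\sum_{i=1}^d\varphi b_i^+\lambda_{s_i}\in\rC^*_u(\Lambda).
\]
The $b_i^+$ are orthogonal projections, so $\|z\|\leq1$. In the fiber over $\theta$, the only possibly nonzero entries of $\sqrt d\,(x-z)$ are at the positions $(s_it,t)$. They are equal to
\[
\varphi(s_it\theta)\bigl(\mathbf 1_{I_i^+}([s_it\theta])-b_i^+(s_it)\bigr)=\varphi(s_it\theta)\bigl(b_i^-(t)-\mathbf 1_{I_i^-}([t\theta])\bigr).
\]
The first expression shows that each row has at most two nonzero entries, and the second shows the same for each column. The Schur test gives $\|x-z\|\leq2/\sqrt d$.

Let $y\in\C[\Lambda]$. The field $\theta\mapsto(z-y)_\theta$ is strongly continuous, so $\|z-y\|\geq\|z_0-y_0\|$. Here $y_0\in\C[F]$, and hence $\|y_0\delta_e\|=\|y_0^*\delta_e\|$. On the other hand, $\|z_0\delta_e\|=1$ and $z_0^*\delta_e=0$. It follows that $\|z_0-y_0\|\geq1/2$. Thus
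\[
\dist(x,\rC^*_u(\Lambda))\leq\frac2{\sqrt d},\qquad\dist(x,\rC^*_\lambda(\Lambda))\geq\frac12-\frac2{\sqrt d}\geq\frac13,
\]
and $\|x\|\leq2$. Taking $d$ large proves the theorem.
\end{proof}

\end{document}
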